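\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\HH}{H}

\newtheorem{Theorem}{Theorem}[section]
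\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The complexity of two-torsion Brauer-Manin obstructions on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how hard it is to decide whether the $2$-torsion in the Brauer group obstructs the existence of rational points on a curve. Fix any hyperelliptic curve over $\Q$ of genus at least $2$ that has no Weierstrass point of degree at most $2$. We prove that, among its quadratic twists, the absence of such an obstruction is $\NP$-complete under nondeterministic reductions and under non-uniform reductions, even when the twisting parameter is given in factored form. Unless $\NP=\coNP$, two-cover descent therefore cannot be carried out in polynomial time, and the obstructions it finds do not always have short certificates. We also prove, unconditionally, that for infinitely many $d$ the twist by $d$ has an obstruction coming from Brauer classes of order $2$, but none coming from fewer than a constant times $(\log|d|)^{1/12}$ of them. Both results rest on an encoding of graph colouring in the Selmer sets of the twists.
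\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve over $\Q$ with points everywhere locally. It is conjectured that if $C$ has no rational point, then this is always accounted for by the Brauer-Manin obstruction \cite{Poonen,Stoll}. For hyperelliptic curves the part of the obstruction most used in practice is the one given by $\Br(C)[2]$, which is equivalent to two-cover descent. It can be computed by the algorithms of \cite{BruinStoll} and \cite{CS}. Both take a number of steps that is, in the worst case, exponential in the number of bad primes. This remains so when the genus is fixed and all factorizations, class groups and unit groups are known in advance.

Two questions arise. Can the existence of an obstruction be decided in polynomial time? And when there is an obstruction, is it always given by a bounded number of Brauer classes? Section 3 of \cite{Viray} discusses the hope that deciding whether a Brauer-Manin set is empty may be easier than computing it, because a small subgroup may suffice. In genus $1$ the problem is one of linear algebra, and a single class is always enough (Remark~\ref{rmk:genus1}). We show that in every genus $g\ge 2$ the second question has a negative answer, and that so does the first unless $\NP=\coNP$. Both failures already occur among the quadratic twists of one curve, which can be almost any hyperelliptic curve.

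Let $f\in\Z[x]$ be a separable polynomial of degree $2g+2\ge 6$ with no irreducible factor of degree $1$ or $2$. For a nonzero integer $d$ let $C_d$ be the smooth projective model of $y^2=df(x)$, and put
\[
	\calD_f=\left\{d\in\Z\setminus\{0\}\;:\;C_d(\A_\Q)^{\Br(C_d)[2]}\ne\emptyset\right\}.
\]

\begin{Theorem}\label{thm:NP}
The set $\calD_f$ lies in $\NP$. It is $\NP$-hard under $\gamma$-reductions and under non-uniform reductions. The reductions output only integers $d$ with $C_d(\A_\Q)\ne\emptyset$, and they output the factorization of $d$ as well. In particular:
\begin{enumerate}
	\item If the complement of $\calD_f$ lies in $\NP$, then $\NP=\coNP$.
	\item If membership in $\calD_f$ can be decided in polynomial time from the factorization of $d$, then $\NP=\coNP$ and $\NP\subset\Ppoly$.
\end{enumerate}
\end{Theorem}

The two kinds of reduction are recalled in Section~\ref{sec:notation}. We do not obtain a deterministic polynomial time reduction; see Remark~\ref{rmk:uniform}. The second theorem involves no hypothesis from complexity theory.

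\begin{Theorem}\label{thm:many}
There is a constant $c_f>0$ for which infinitely many integers $d$ have the following properties.
\begin{enumerate}
	\item $C_d(\A_\Q)\neq\emptyset$ and $C_d(\A_\Q)^{\Br(C_d)[2]}=\emptyset$.
	\item $C_d(\A_\Q)^B\ne\emptyset$ for every subgroup $B\subset\Br(C_d)[2]$ with $\dim_{\F_2}B\le c_f(\log|d|)^{1/12}$.
\end{enumerate}
\end{Theorem}

A power of $\log|d|$ is the correct order of growth. Indeed, by \cite[Theorem 4.4 and Lemma 4.8]{CS} the obstruction is always captured by the classes unramified outside the primes dividing $d$ and a fixed finite set, and modulo constants these have $O(\log|d|)$ generators. Theorem~\ref{thm:many} makes no assertion about classes of order greater than $2$.

The source of the difficulty is easy to describe. At a large prime $p$ exactly dividing $d$, every $p$-adic point of $C_d$ is close to a Weierstrass point. An element of the Selmer set thus selects a root of $f$ at each such prime, subject to linear equations whose coefficients are quadratic residue symbols. For $g\ge2$ the $2g+2$ Weierstrass points do not form an affine subspace of the relevant $\F_2$-vector space, and we exploit this to encode $3$-colourings of graphs. The main obstacle is that the diagonal coefficients of the equations are spins of prime ideals in the sense of \cite{FIMR}, which cannot be prescribed by Chebotarev conditions. We use primes that all have the same, unknown, spin, and we add this spin to every off-diagonal coefficient. Its contribution to each equation is then the same vector, and one extra equation forces this vector to be trivial.

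\subsection{Comparison with earlier work}
Work on the computability of Brauer-Manin obstructions, such as \cite{KT} for surfaces and \cite{BruinStoll,CS} for hyperelliptic curves, provides algorithms. We know of no earlier lower bound for the complexity of the problem on curves. Manders and Adleman \cite{MA} proved that solubility of binary quadratic equations in natural numbers is $\NP$-complete. Existence of rational points on general varieties is now known to be undecidable \cite{OpenAI,BB}, but the varieties involved have large dimension.

The closest predecessor of Theorem~\ref{thm:many} is due to Berg, Pagano, Poonen, Stoll, Triantafillou, Viray and Vogt \cite{Many}, who showed that a Brauer-Manin obstruction can require arbitrarily many classes. Their examples are conic bundles, and their result concerns the full Brauer group. The number of degenerate fibres in such examples has to tend to infinity, whereas the curves in Theorem~\ref{thm:many} are all geometrically isomorphic. For curves, the related question of which primes divide the orders of the obstructing classes is studied in \cite{CVV}.

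Several of our tools are known. The local computations in Lemma~\ref{lem:local} are of the kind made in \cite[Section 4]{BruinStoll}. The equations in Proposition~\ref{prop:equations} are an analogue of Monsky's matrix for congruent number curves \cite[Appendix]{HB}. Lemma~\ref{lem:bilinear} is a standard bilinear estimate, as in \cite{FIMR}, and such estimates are used to equidistribute matrices of symbols in \cite{HB,Smith}. The use of the pigeonhole principle to find primes whose uncontrolled symbols agree is familiar from work on solvable Galois groups \cite[Chapter IX]{NSW}. The description of Brauer classes in the proof of Lemma~\ref{lem:orthogonal} is that of Creutz and Viray \cite{CV}.

\subsection{Outline of the paper}
Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:selmer} we express the Selmer sets of suitable twists as solution sets of explicit equations. In Section~\ref{sec:primes} we show that the coefficients of these equations can be prescribed, up to a common summand, using primes with polynomially many digits. Theorem~\ref{thm:NP} is proved in Section~\ref{sec:reduction} and Theorem~\ref{thm:many} in Section~\ref{sec:many}.

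\section{Notation}\label{sec:notation}

The polynomial $f$ is fixed throughout, and all implied constants may depend on it. We write $n=2g+2$ for its degree and $c$ for its leading coefficient. Let $L=\Q[x]/(f)$, let $\theta\in L$ be the class of $x$, and put $L_v=L\otimes\Q_v$ for a place $v$ of $\Q$. The norm from $L$ or $L_v$ is written $N$, so that $f(a)=cN(a-\theta)$. Let $M$ be the splitting field of $f$, let $G$ be its Galois group, let $\nu=\#G$, and let $\Theta\subset M$ be the set of roots of $f$. We identify $L$ with the algebra of $G$-equivariant maps $\Theta\to M$.

Put $d_0=f(0)$ and $\delta_0=-\theta$. Fix a finite set $S$ of places of $\Q$ such that
\begin{itemize}
	\item $S$ contains $\infty$ and the primes dividing $2cd_0\disc(f)$,
	\item $S$ contains the primes up to $4^{n+1}n^2$, and
	\item $\Z_S[\theta]$ is a product of principal ideal domains, where $\Z_S$ is the ring of $S$-integers.
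\end{itemize}
The first condition implies that $\Z_S[\theta]$ is the ring of $S$-integers of $L$, so the third can be arranged by enlarging $S$. It also implies that $M$ is unramified outside $S$, and that the roots of $f$ and their differences are $S$-units of $M$.

For $r\in\Theta$ let $[r]\in\F_2^\Theta$ be the corresponding basis vector, and let $\one=\sum_r[r]$. The \defi{weight} of a vector is the number of its nonzero coordinates. The group algebra $\F_2[G]$ acts on $\F_2^\Theta$ by $\sigma[r]=[\sigma r]$. We write $\varepsilon:\F_2[G]\to\F_2$ for the augmentation, and $a\mapsto a^*$ for the linear map sending $\sigma$ to $\sigma^{-1}$. When elements of $\F_2$ occur as exponents they are lifted to $\{0,1\}$.

If $C$ is a smooth projective curve, $\beta\in\Br(C)[2]$ and $z$ is a divisor on $C_{\Q_v}$, then $\langle\beta,z\rangle_v\in\F_2$ is the invariant of the evaluation of $\beta$ at $z$. For a subgroup $B\subset\Br(C)[2]$, the set $C(\A_\Q)^B$ consists of the adelic points $(P_v)$ with $\sum_v\langle\beta,P_v\rangle_v=0$ for all $\beta\in B$.

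Integers are written in binary. A \defi{$\gamma$-reduction} \cite{AM} from a problem $X$ to a problem $Y$ is a nondeterministic polynomial time machine such that, for every input $x$, at least one branch produces an output, and every output $y$ satisfies $x\in X\Leftrightarrow y\in Y$. If there is such a reduction and $Y\in\coNP$, then $X\in\coNP$. A \defi{non-uniform reduction} is a polynomial time many-one reduction that may use an advice string of polynomial length depending only on the length of the input.

\section{A combinatorial description of the Selmer set}\label{sec:selmer}

\subsection{The Selmer set}
For a nonzero integer $d$ and a place $v$ define
\[
	I_v(d)=\left\{(a-\theta)L_v^{\times2}\;:\;a\in\Q_v,\ df(a)\in\Q_v^{\times2}\right\}\subset L_v^\times/L_v^{\times2}\,.
\]
This set is nonempty if and only if $C_d(\Q_v)$ is. Put
\[
	\Sel(d)=\left\{\delta\in L^\times/\Q^\times L^{\times2}\;:\;\delta\in\Q_v^\times I_v(d)\text{ for all }v\right\}.
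\]
This is the fake $2$-Selmer set of \cite{BruinStoll}. Leaving out the Weierstrass points and the points at infinity does not change the local images, because the descent map is locally constant. We will use the following known result.

\begin{Theorem}\label{thm:descent}
The set $C_d(\A_\Q)^{\Br(C_d)[2]}$ is nonempty if and only if $\Sel(d)$ is nonempty.
\end{Theorem}

\begin{proof}
Both sets are empty if $C_d(\A_\Q)$ is. Otherwise, by \cite[Theorem 4.4(2)]{CS}, the first set is nonempty exactly when $C_d$ has an everywhere locally soluble two-covering. The set of these coverings maps onto $\Sel(d)$ by \cite[Section 3]{BruinStoll}.
\end{proof}

\subsection{The local conditions outside $S$}

\begin{Lemma}\label{lem:local}
Let $p\notin S$ be a prime.
\begin{enumerate}
	\item\label{it:even} Suppose $\ord_p(d)$ is even. Let $U_p(d)$ be the set of classes of units $\delta\in\Z_p[\theta]^\times$ with $N(\delta)\in cd\,\Q_p^{\times2}$. Then $U_p(d)\subset I_p(d)\subset\Q_p^\times U_p(d)$.
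	\item\label{it:odd} Suppose $\ord_p(d)$ is odd. Then $I_p(d)$ has one element for each root $r\in\Z_p$ of $f$, namely the class of
	\[
		\bigl(df'(r),\,r-\theta\bigr)\in\Q_p\times\Q_p[x]\big/\bigl(f/(x-r)\bigr)=L_p\,.
	\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $df(a)\in\Q_p^{\times2}$. If $\ord_p(a)<0$, then $a-\theta\in aL_p^{\times2}$ and $f(a)\in c\,\Q_p^{\times2}$. If $a\in\Z_p$, then either $a-\theta$ is a unit, or $a$ is congruent modulo $p$ to a unique root $r\in\Z_p$. In the latter case $f(a)\in(a-r)f'(r)\Q_p^{\times2}$, so $a-\theta$ has the class displayed in~\eqref{it:odd}. This gives the second inclusion in~\eqref{it:even}. When $\ord_p(d)$ is odd only the last case can occur, and it does occur, for $a=r+p^2df'(r)$. This proves~\eqref{it:odd}.

Now let $\delta\in U_p(d)$. Write $f\equiv cf_1\cdots f_k\pmod p$ with $f_i$ monic and irreducible, and let $\delta_i$ be the image of $\delta$ in the field $\F_p[x]/(f_i)$. An element of this field is a square if and only if its norm to $\F_p$ is a square. So it is enough to find $a\in\F_p$ such that, for every $i$, the value $f_i(a)$ is nonzero and has the same quadratic character as the norm of $\delta_i$. By Weil's bound for character sums, the number of such $a$ is at least $2^{-n}p-(n-1)\sqrt p-n$, which is positive as $p\notin S$. Any lift of $a$ to $\Z_p$ satisfies $a-\theta\in\delta L_p^{\times2}$, and taking norms shows that $df(a)\in\Q_p^{\times 2}$.
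\end{proof}

\begin{Lemma}\label{lem:shape}
Let $D$ be the set of primes $p\notin S$ with $\ord_p(d)$ odd. Every element of $\Sel(d)$ is represented by a generator of an ideal $\prod_{p\in D}(p,\theta-r_p)$ of $\Z_S[\theta]$, where $r_p$ is a root of $f$ modulo $p$.
\end{Lemma}

\begin{proof}
Let $\delta\in L^\times$ be a representative. By Lemma~\ref{lem:local}, for each $p\notin S$ one of $\delta$ and $p\delta$ has the following property: its valuation is even at every prime above $p$, with exactly one exception, of the form $(p,\theta-r_p)$, if $p\in D$. For almost all $p$ it is $\delta$ that has this property. After multiplying $\delta$ by an integer we may assume that it does for all $p\notin S$. Since every ideal of $\Z_S[\theta]$ is principal, the lemma follows on dividing $\delta$ by a square.
\end{proof}

\subsection{Admissible primes}

\begin{Definition}
An element $\pi\in\calO_M$ is \defi{admissible} if $N_{M/\Q}(\pi)$ is a prime number not in $S$, and $\pi$ is a square in $M_w$ for every place $w$ above $S$.
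\end{Definition}

Let $\pi$ be admissible, of norm $p$. Then $p$ splits completely in $M$, and the conjugates $\sigma\pi$ are admissible and generate the distinct primes above $p$. We write $\leg{\xi}{\pi}$ for the quadratic residue symbol. When $\xi$ is a unit at $\pi$ we write this symbol as $(-1)^{[\xi/\pi]}$, with $[\xi/\pi]\in\F_2$. If $\pi'$ is admissible and has a different norm, put
\[
	a(\pi,\pi')=\sum_{\sigma\in G}[\sigma\pi'/\pi]\,\sigma
	\qquad\text{and}\qquad
	a(\pi,\pi)=\sum_{\sigma\ne1}[\sigma\pi/\pi]\,\sigma\,.
\]
These are elements of $\F_2[G]$. We call $a(\pi,\pi)$ the \defi{spin} of $\pi$.

\begin{Lemma}\label{lem:reciprocity}
Every $S$-unit of $M$ is a square modulo $\pi$. Moreover $a(\pi',\pi)=a(\pi,\pi')^*$, and this also holds when $\pi'=\pi$.
\end{Lemma}

\begin{proof}
For any $\xi\in M^\times$ the Hilbert symbol $(\xi,\pi)_w$ is trivial at all $w$ above $S$. The product formula therefore gives $[\xi/\pi]=0$ when $\xi$ is an $S$-unit. It also gives $[\sigma\pi'/\pi]=[\pi/\sigma\pi']$ whenever $\sigma\pi'$ and $\pi$ are coprime. The last symbol equals $[\sigma^{-1}\pi/\pi']$.
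\end{proof}

For $e\in\F_2^\Theta$ define $\pi^{(e)}:\Theta\to M$ by
\[
	\pi^{(e)}(r)=\prod_{\sigma\in G}(\sigma\pi)^{(\sigma e)(r)}\,.
\]
This map is $G$-equivariant, so it is an element of $L^\times$. Its norm is $p^w$, where $w$ is the weight of $e$.

\subsection{The equations}
Let $\pi_1,\dots,\pi_t$ be admissible elements with distinct norms $p_1,\dots,p_t$, and put
\[
	d=d_0p_1\cdots p_t\,,\qquad a_{ij}=a(\pi_i,\pi_j)\,.
\]
For a tuple $e=(e_1,\dots,e_t)$ of vectors of odd weight in $\F_2^\Theta$, define
\begin{equation}\label{eq:R}
	\delta_e=\delta_0\prod_{j=1}^t\pi_j^{(e_j)}\in L^\times\,,\qquad
	R_i(e)=\sum_{j=1}^t\bigl(a_{ij}e_j+\varepsilon(a_{ij})e_i\bigr)\in\F_2^\Theta\,.
\end{equation}
The completion of $M$ at $\pi_i$ is $\Q_{p_i}$, and we use this to identify $L_{p_i}$ with $\Q_{p_i}^\Theta$. For $\xi\in\Q_{p_i}^\times$ and $w\in\F_2^\Theta$ we write $\xi^w$ for the element with components $\xi^{w(r)}$. Let $u_i\in\Z_{p_i}^\times$ be a nonsquare.

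\begin{Proposition}\label{prop:equations}
With this notation the following hold.
\begin{enumerate}
	\item\label{it:away} For every place $v\notin\{p_1,\dots,p_t\}$ we have $\delta_e\in I_v(d)$.
	\item\label{it:at} The set $I_{p_i}(d)$ consists of the classes of $d^{[r]}$ for $r\in\Theta$, and $\delta_e\in d^{e_i}u_i^{R_i(e)}L_{p_i}^{\times2}$.
	\item\label{it:sel} We have $C_d(\A_\Q)\ne\emptyset$. The set $\Sel(d)$ is nonempty if and only if there are $r_1,\dots,r_t\in\Theta$ such that $R_i([r_1],\dots,[r_t])\in\{0,\one\}$ for all $i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $v\in S$. The value of $\pi_j^{([r])}$ at $r'$ is $1$ if $r'$ is not conjugate to $r$. Otherwise it is the norm from $M$ to $\Q(r')$ of a conjugate of $\pi_j$. Norms of local squares are local squares, so $\pi_j^{([r])}$ is a square in $L_v$, and hence so is $\pi_j^{(e_j)}$. For the same reason $p_j$ is a square in $\Q_v$. Thus $df(0)\in\Q_v^{\times2}$ and $\delta_e\in(0-\theta)L_v^{\times2}$, which gives~\eqref{it:away} for $v\in S$. At the other places in~\eqref{it:away}, the element $\delta_e$ is a unit whose norm lies in $cd\,\Q^{\times2}$, so Lemma~\ref{lem:local}\eqref{it:even} applies.

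By Lemma~\ref{lem:reciprocity}, the $S$-units $f'(r)$, $r-r'$, $d_0$ and $\delta_0(r)$ are squares in the completion at $\pi_i$. Together with Lemma~\ref{lem:local}\eqref{it:odd} this gives the description of $I_{p_i}(d)$. It also shows that, modulo squares,
\[
	\frac{\delta_e(r)}{d^{\,e_i(r)}}\equiv\prod_{j=1}^t\prod_{\sigma\in G}(\sigma\pi_j)^{(\sigma e_j)(r)-e_i(r)}\,.
\]
The factor with $j=i$ and $\sigma=1$ has exponent $0$. The right hand side is therefore a unit at $\pi_i$, and its symbol is $R_i(e)(r)$. This proves~\eqref{it:at}.

All the sets $I_v(d)$ are nonempty by~\eqref{it:away} and~\eqref{it:at}, so $C_d(\A_\Q)\neq\emptyset$. For $e=([r_1],\dots,[r_t])$, part~\eqref{it:at} shows that $\delta_e\in\Q_{p_i}^\times I_{p_i}(d)$ if and only if $R_i(e)\in\{0,\one\}$. So the condition in~\eqref{it:sel} is sufficient. Conversely, the prime ideals of $\Z_S[\theta]$ above $p_i$ are generated by the elements $\pi_i^{([r])}$. By Lemma~\ref{lem:shape}, any element of $\Sel(d)$ is thus represented by $u\delta_e$, for some $e=([r_1],\dots,[r_t])$ and some $u\in\Z_S[\theta]^\times$. By Lemma~\ref{lem:reciprocity} the unit $u$ is a square in each $L_{p_i}$. Hence $R_i(e)\in\{0,\one\}$ for all $i$.
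\end{proof}

\section{Primes with prescribed symbols}\label{sec:primes}

\begin{Theorem}\label{thm:primes}
Let $t\ge1$, and let $b_{ij}\in\F_2[G]$, for $1\le i,j\le t$, satisfy $b_{ji}=b_{ij}^*$ and $b_{ii}=0$. Then there are $A\in\F_2[G]$ and admissible elements $\pi_1,\dots,\pi_t$ with distinct norms such that
\[
	a(\pi_i,\pi_j)=A+b_{ij}\qquad\text{for all }i,j\,.
\]
They can be chosen so that their coordinates in a fixed basis of $\calO_M$ have $O(t^2)$ digits.
\end{Theorem}

The bound on the size is essential for us. Choosing the $\pi_i$ one at a time by a theorem of Linnik's type would make the number of digits exponential in $t$. We count all $t$-tuples at once instead, using the following estimate.

\begin{Lemma}\label{lem:bilinear}
Let $\calP$ be a set of admissible elements with distinct norms at most $X$, all of whose complex embeddings are $O(X^{1/\nu})$. Let $\Sigma\subset G$ be nonempty. For any complex numbers $\alpha_\pi,\beta_\pi$ of absolute value at most $1$,
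\[
	\sum_{\pi,\pi'\in\calP}\alpha_\pi\beta_{\pi'}\prod_{\sigma\in\Sigma}\leg{\sigma\pi'}{\pi}\ll X^{2-1/(6\nu)}\,.
\]
\end{Lemma}

\begin{proof}
For $\xi\in\calO_M$ put
\[
	\chi_\pi(\xi)=\prod_{\sigma\in\Sigma}\leg{\sigma\xi}{\pi}=\prod_{\sigma\in\Sigma}\leg{\xi}{\sigma^{-1}\pi}.
\]
This is completely multiplicative in $\xi$. Let $T$ be the absolute value of the sum in the lemma, and let $k=3\nu$. Since $\#\calP\le X$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
	T^k\le X^{k-1}\sum_{\pi}\Bigl|\sum_{\pi'}\beta_{\pi'}\chi_\pi(\pi')\Bigr|^k
	=X^{k-1}\sum_{\xi}w(\xi)\sum_\pi\gamma_\pi\chi_\pi(\xi)\,.
\end{equation}
Here $|\gamma_\pi|=1$ and $|w(\xi)|\le k!$, and $\xi$ runs over the products of $k$ elements of $\calP$. In a fixed basis of $\calO_M$ these products lie in a cube $Q$ of side length $\asymp X^3$, which has $O(X^k)$ lattice points.

Suppose $\pi_1\ne\pi_2$ lie in $\calP$, and let $q\le X^2$ be the product of their norms. Then $\chi_{\pi_1}\chi_{\pi_2}$ is a nonempty product of quadratic residue symbols modulo distinct primes dividing $q$. Its sum over any cube of side length $q$ is therefore zero. Its sum over $Q$ is thus $O(qX^{3(\nu-1)})=O(X^{k-1})$. It follows that
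\[
	\sum_{\xi\in Q}\Bigl|\sum_\pi\gamma_\pi\chi_\pi(\xi)\Bigr|^2\ll X\cdot X^k+X^2\cdot X^{k-1}\ll X^{k+1}\,.
\]
Applying the Cauchy-Schwarz inequality in~\eqref{eq:holder} gives $T^k\ll X^{k-1}X^{k/2}X^{(k+1)/2}=X^{2k-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Choose a positive integer $m_0$, divisible by the primes of $S$, such that every element of $1+m_0\calO_M$ is a square at all finite places above $S$. For large $X$, the prime ideal theorem for ray classes provides $\gg X/\log X$ prime ideals of degree $1$ and norm at most $X$ that have a totally positive generator in $1+m_0\calO_M$. Such a generator is admissible. The totally positive units in $1+m_0\calO_M$ have finite index in $\calO_M^\times$, so by Dirichlet's unit theorem we may take all its embeddings to be $O(X^{1/\nu})$. Keep one such element above each rational prime, and among these keep the ones with the most frequent spin $A$. We obtain a set $\calP$ as in Lemma~\ref{lem:bilinear} whose cardinality satisfies $P\gg X/\log X$.

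By Lemma~\ref{lem:reciprocity} we have $A^*=A$, so it suffices to arrange that $a(\pi_i,\pi_j)=A+b_{ij}$ for $i<j$. This amounts to prescribing a sign $s_{ij\sigma}$ for each symbol $\leg{\sigma\pi_j}{\pi_i}$ with $i<j$ and $\sigma\in G$. Consider
\[
	\sum_{(\pi_1,\dots,\pi_t)\in\calP^t}\ \prod_{i<j}\ \prod_{\sigma\in G}\frac12\left(1+s_{ij\sigma}\leg{\sigma\pi_j}{\pi_i}\right).
\]
A tuple with distinct entries contributes $1$ if it has the prescribed symbols, and $0$ otherwise. The remaining tuples contribute at most $t^2P^{t-1}$ in total.

Expanding the product writes this sum as an average of $2^{\nu t(t-1)/2}$ sums. One of them equals $P^t$. Each of the others contains a factor $\prod_{\sigma\in\Sigma}\leg{\sigma\pi_j}{\pi_i}$ for some $i<j$ and some nonempty $\Sigma$, and no other factor that depends on both $\pi_i$ and $\pi_j$. Fixing the other $t-2$ entries and applying Lemma~\ref{lem:bilinear}, we see that it is $O(P^{t-2}X^{2-1/(6\nu)})$. The number of tuples of the required kind is therefore at least
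\[
	P^t\left(2^{-\nu t^2}-O\bigl(X^{-1/(6\nu)}(\log X)^2\bigr)-O\bigl(t^2X^{-1}\log X\bigr)\right).
\]
The implied constants do not depend on $t$. This is positive for $X=2^{Kt^2}$ when $K$ is large enough in terms of $f$.
\end{proof}

\section{The reduction}\label{sec:reduction}

\subsection{The twist attached to a graph}\label{sec:graph}
Choose a root $r_0$ in a $G$-orbit of smallest size, and let $H\subset G$ be its stabilizer. This orbit has at least three elements, by our hypothesis on $f$. So we may choose $\sigma_1,\sigma_2,\sigma_3\in G$ in distinct left cosets of $H$. Put
\[
	\rho=\sigma_1+\sigma_2+\sigma_3\in\F_2[G]\,,\qquad\Omega=\{\sigma_1r_0,\sigma_2r_0,\sigma_3r_0\}\,.
\]

Let $\Gamma$ be a finite simple graph. We form a set of indices, of three kinds:
\begin{itemize}
	\item \defi{variables}: one for each vertex of $\Gamma$, and one more, denoted $o$;
	\item \defi{tests}: one for each edge of $\Gamma$, and one for each $h\in H$;
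	\item \defi{twins}: a second copy $i'$ of every variable and every test $i$.
\end{itemize}
The total number $t$ of indices is even. If $k$ is the test for an edge $\{x,y\}$, or the twin of that test, set
\[
	b_{kx}=b_{ky}=1\,,\qquad b_{ko}=\rho\,.
\]
If $k$ is the test for $h\in H$, or its twin, set $b_{ko}=1+h$. Define the transposed entries by $b_{ji}=b_{ij}^*$, and let all other entries be $0$. In particular, the rows indexed by twins of variables are zero.

Let $\pi_i$ be admissible elements with distinct norms $p_i$ such that $a(\pi_i,\pi_j)=A+b_{ij}$ for some $A$ and all $i,j$. They exist by Theorem~\ref{thm:primes}. Put $d_\Gamma=d_0\prod_ip_i$. Since $t$ is even, the vectors in~\eqref{eq:R} are
\begin{equation}\label{eq:split}
	R_i(e)=A\Bigl(\sum_je_j\Bigr)+\Lambda_i(e)\,,\qquad\text{where }\ \Lambda_i(e)=\sum_j\bigl(b_{ij}e_j+\varepsilon(b_{ij})e_i\bigr)\,.
\end{equation}
Explicitly,
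\begin{equation}\label{eq:Lambda}
	\Lambda_i(e)=
	\begin{cases}
		\sum_{k\text{ a test}}b_{ik}(e_k+e_{k'})&\text{if $i$ is a variable,}\\
		0&\text{if $i$ is the twin of a variable,}\\
		e_x+e_y+\rho e_o+e_i&\text{if $i$ is the test for $\{x,y\}$ or its twin,}\\
		e_o+he_o&\text{if $i$ is the test for $h$ or its twin.}
	\end{cases}
\end{equation}

\begin{Lemma}\label{lem:colouring}
Let $x\mapsto r_x$ be any map from the vertices of $\Gamma$ to $\Omega$. There is a tuple $e$ with $R_i(e)=0$ for all $i$ and with the following weights. If $i$ is the test for an edge $\{x,y\}$ with $r_x=r_y$, or the twin of such a test, then $e_i$ has weight $3$. All other $e_i$ have weight $1$.
\end{Lemma}

\begin{proof}
Put $e_x=[r_x]$ for each vertex $x$. Put $e_i=[r_0]$ when $i=o$ and when $i$ is the test for an element of $H$. Put $e_i=[r_x]+[r_y]+\rho[r_0]$ when $i$ is the test for $\{x,y\}$. Finally put $e_{i'}=e_i$ for every twin. Then $\sum_je_j=0$, and every expression in~\eqref{eq:Lambda} vanishes. The weights are as stated, because $\rho[r_0]$ is the characteristic vector of $\Omega$.
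\end{proof}

\begin{Proposition}\label{prop:graph}
The curve $C_{d_\Gamma}$ is everywhere locally soluble. We have $d_\Gamma\in\calD_f$ if and only if $\Gamma$ is $3$-colourable.
\end{Proposition}

\begin{proof}
We use Theorem~\ref{thm:descent} and Proposition~\ref{prop:equations}\eqref{it:sel}. The latter gives local solubility. If $\Gamma$ is $3$-colourable, apply Lemma~\ref{lem:colouring} to a proper colouring by $\Omega$. All the $e_i$ then have weight $1$, so $d_\Gamma\in\calD_f$.

Conversely, suppose that $e=([r_i])_i$ satisfies $R_i(e)\in\{0,\one\}$ for all $i$. Taking $i=o'$ in~\eqref{eq:split} shows that $A(\sum_je_j)\in\{0,\one\}$. Hence $\Lambda_i(e)\in\{0,\one\}$ for all $i$.

The test for $h\in H$ gives $[r_o]+[hr_o]\in\{0,\one\}$, and so $hr_o=r_o$, because $n>2$. Thus the stabilizer of $r_o$ contains $H$. It equals $H$, since no orbit is smaller than that of $r_0$. Therefore $\Omega'=\{\sigma_1r_o,\sigma_2r_o,\sigma_3r_o\}$ has three elements, and $\rho[r_o]$ is its characteristic vector.

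If $k$ is the test for an edge $\{x,y\}$, then $[r_x]+[r_y]+[r_k]$ is the characteristic vector of $\Omega'$ or of $\Theta\setminus\Omega'$. Both sets have at least three elements, because $n\ge6$. So $r_x,r_y,r_k$ are distinct, and either they make up $\Omega'$, or $n=6$ and they make up $\Theta\setminus\Omega'$. Choose a map $\lambda:\Theta\to\{1,2,3\}$ that is injective on $\Omega'$, and also on its complement if $n=6$. Then $x\mapsto\lambda(r_x)$ is a proper colouring of $\Gamma$.
\end{proof}

\subsection{Membership in $\NP$}

\begin{Proposition}\label{prop:inNP}
The set $\calD_f$ lies in $\NP$.
\end{Proposition}

\begin{proof}
Let $D$ be as in Lemma~\ref{lem:shape}. A certificate for $d$ consists of the factorization of $d$, an element $\delta\in\Z_S[\theta]$ and, for each $p\in D$, a root $r_p\in\F_p$ of $f$, an element $\tau_p\in\F_p^\times$ and a polynomial $w_p\in\F_p[x]$ of degree less than $n$. These must satisfy the following conditions.
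\begin{enumerate}
	\item $N(\delta)\in cd\,\Q^{\times2}$, and $N(\delta)/\prod_{p\in D}p\in\Z_S^\times$.
	\item For $p\in D$ we have $\delta\in(p,\theta-r_p)$, and $\delta=\tau_p(r_p-x)w_p^2$ in $\F_p[x]/(f/(x-r_p))$.
	\item For $v\in S$ we have $\delta\in\Q_v^\times I_v(d)$.
\end{enumerate}
All of this can be checked in polynomial time. For the third condition, note that it depends only on the classes of $\delta$ and $d$ in the fixed finite groups $L_v^\times/L_v^{\times2}$ and $\Q_v^\times/\Q_v^{\times2}$.

Suppose the conditions hold. By Lemma~\ref{lem:local}\eqref{it:even}, $\delta\in I_p(d)$ for all $p\notin S\cup D$. Let $p\in D$, and lift $r_p$ to a root $r\in\Z_p$ and $\tau_p$ to a unit $\tau$. By the first two conditions, the second component of $\delta$ in the decomposition of Lemma~\ref{lem:local}\eqref{it:odd} is $\tau(r-\theta)$ times a square. Its norm is $\tau^{n-1}f'(r)/c$ times a square. As $n$ is even, the first condition forces the first component to be $\tau df'(r)$ times a square. So $\delta\in\tau I_p(d)$, and $\delta$ represents an element of $\Sel(d)$.

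Conversely, if $\Sel(d)\ne\emptyset$, then Lemmas~\ref{lem:local} and~\ref{lem:shape} provide such a certificate. The ideal generated by $\delta$ has norm at most $|d|$. By the $S$-unit theorem we can multiply $\delta$ by the square of an $S$-unit so that its logarithmic height is $O(1+\log|d|)$. The certificate then has polynomial size.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
Membership in $\NP$ is Proposition~\ref{prop:inNP}. For hardness we reduce from $3$-colourability, which is $\NP$-complete \cite{GJS}.

A graph $\Gamma$ on $m$ vertices gives $t=O(m^2)$ indices. By Theorem~\ref{thm:primes}, suitable elements $\pi_i$ exist with $O(m^4)$ digits each. Given a list of candidates, we can test in polynomial time whether they are admissible, whether their norms are distinct, and whether $a(\pi_i,\pi_j)-b_{ij}$ is independent of $i$ and $j$. Consider the machine that guesses a list, performs these tests, and outputs $d_\Gamma$ with its factorization if they succeed. By Proposition~\ref{prop:graph} it is a $\gamma$-reduction.

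For the non-uniform reduction, take as advice a suitable list for the complete graph on $m$ vertices. For any graph $\Gamma$ on at most $m$ vertices, the matrix $(b_{ij})$ is a principal submatrix of the matrix for the complete graph. The corresponding sublist is therefore suitable for $\Gamma$, and it determines $d_\Gamma$ and its factorization.

Under the hypothesis of either (1) or (2), the $\gamma$-reduction places $3$-colourability in $\coNP$. Under the hypothesis of (2), the non-uniform reduction places it in $\Ppoly$.
\end{proof}

\begin{Remark}\label{rmk:uniform}
To obtain a deterministic or randomized reduction it would be enough to find the elements of Theorem~\ref{thm:primes} in deterministic or randomized polynomial time. We do not know how to do this.
\end{Remark}

\begin{Remark}\label{rmk:genus1}
Some hypotheses on $f$ are needed. If $f$ has a linear factor, then every $C_d$ has a rational point. If $\deg f=4$, then each nonempty set $\Q_v^\times I_v(d)$ is a coset of a subgroup, so $\Sel(d)$ is cut out by linear equations. In genus $1$ the image of $C(\A_\Q)$ in the dual of a finite subgroup of $\Br(C)[2]$ is likewise a coset. If it does not contain $0$, then a single class gives an obstruction. We have not treated polynomials of degree at least $6$ whose smallest factor is quadratic.
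\end{Remark}

\section{The number of Brauer classes}\label{sec:many}

We now prove Theorem~\ref{thm:many}. An improper colouring does not give an adelic point that is orthogonal to $\Br(C)[2]$. It does give an orthogonal family of local divisors of degree $1$, and these are points except at the primes attached to monochromatic edges. We first prove this, and then show that a small group of Brauer classes cannot detect the difference.

In the next lemma $C=C_d$, and $\iota$ is the hyperelliptic involution. Call a divisor on $C_{\Q_v}$ \defi{split} if it has degree $1$ and is of the form $z=\sum n_P P$, where each $P$ is an affine $\Q_v$-point with $y(P)\ne0$. For such a divisor put $\mu(z)=\prod(x(P)-\theta)^{n_P}\in L_v^\times$.

\begin{Lemma}\label{lem:orthogonal}
Let $\delta\in L^\times$, and suppose that for every place $v$ we are given a split divisor $z_v$ with $\mu(z_v)\in\delta L_v^{\times2}$. After replacing $z_v$ by $\iota(z_v)$ for a suitable set of places, we have $\sum_v\langle\beta,z_v\rangle_v=0$ for all $\beta\in\Br(C)[2]$.
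\end{Lemma}

\begin{proof}
For $\beta\in\Br(C)[2]$ let $\kappa(\beta)$ be its corestriction from $\Q(C)$ to $\Q(x)$. This class is unramified on $\PP^1$, so it lies in $\Br(\Q)[2]$. Its pullback to $C$ is $\beta+\iota^*\beta$. Since $z_v$ has degree $1$,
\begin{equation}\label{eq:iota}
	\langle\beta,\iota(z_v)\rangle_v=\langle\beta,z_v\rangle_v+\inv_v\kappa(\beta)\,.
\end{equation}

Put $\phi(\beta)=\sum_v\langle\beta,z_v\rangle_v$. We claim that $\phi$ vanishes on the kernel of $\kappa$. The restriction-corestriction sequence
\[
	\HH^2(\Q(x),\Z/2)\to\HH^2(\Q(C),\Z/2)\to\HH^2(\Q(x),\Z/2)
\]
of a quadratic extension is exact. So a class $\beta$ in the kernel is the restriction of some $\gamma\in\Br(\Q(x))[2]$.

Let $h\in\Q[x]$ be irreducible and prime to $f$. As $\beta$ is unramified, the residue of $\gamma$ at $h$ is either trivial or the class of $df$. In the second case we add to $\gamma$ the quaternion algebra $(df,h)$. This algebra splits over $\Q(C)$, and it is ramified only at $h$, at factors of $f$, and at $\infty$. We may thus assume that, on the affine line, $\gamma$ is ramified only at factors of $f$. Let $\ell\in L^\times$ represent its residues there. Then $\gamma-\Cor_{L/\Q}(\ell,x-\theta)$ is unramified on the affine line, and so it is constant \cite[Section 6.4]{GS}. It follows that
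\[
	\phi(\beta)=\sum_v\inv_v\Cor_{L_v/\Q_v}\bigl(\ell,\mu(z_v)\bigr)=\sum_v\inv_v\Cor_{L/\Q}(\ell,\delta)=0\,,
\]
which proves the claim.

So $\phi$ factors through $\kappa$. Since $\Br(\Q)[2]$ embeds in $\bigoplus_v\F_2$, there is a set of places $V$, possibly infinite, such that $\phi(\beta)=\sum_{v\in V}\inv_v\kappa(\beta)$ for all $\beta$. By~\eqref{eq:iota}, applying $\iota$ at the places of $V$ has the required effect.
\end{proof}

\begin{Proposition}\label{prop:few}
Let $k\ge1$, and let $\Gamma$ be a graph in which every subgraph on at most $2\cdot4^gk^2$ vertices is $3$-colourable. Let $C=C_{d_\Gamma}$. Then $C(\A_\Q)^B\ne\emptyset$ for every $B\subset\Br(C)[2]$ of dimension at most $k$.
\end{Proposition}

\begin{proof}
For $\beta\in B$ let $\supp(\beta)$ be the set of places $v$ at which $\langle\beta,\cdot\rangle_v$ is not constant on $C(\Q_v)$. This set is finite. Put $s=4^gk$. Starting from $T=S$, enlarge $T$ as follows: whenever some $\beta\in B$ has $0<\#(\supp(\beta)\setminus T)\le s$, add $\supp(\beta)$ to $T$. Each step strictly enlarges the subgroup of elements of $B$ with support in $T$, so there are at most $k$ steps. At the end $\#(T\setminus S)\le4^gk^2$, and every $\beta\in B$ satisfies
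\begin{equation}\label{eq:dichotomy}
	\supp(\beta)\subset T\qquad\text{or}\qquad\#(\supp(\beta)\setminus T)>s\,.
\end{equation}

Consider the edges of $\Gamma$ for which the prime attached to the test, or to its twin, lies in $T$. They involve at most $2\cdot4^gk^2$ vertices. So there is a map from the vertices of $\Gamma$ to $\Omega$ under which none of these edges is monochromatic. Let $e$ be the tuple given by Lemma~\ref{lem:colouring}.

By Proposition~\ref{prop:equations} there are split divisors $z_v$ with $\mu(z_v)\in\delta_eL_v^{\times2}$. If $v=p_i$ and $e_i$ has weight $3$, we take $z_v=P_1+P_2-P_3$, where the three points correspond to the roots in the support of $e_i$. At every other place, and in particular at every place of $T$, we take $z_v$ to be a single point. By Lemma~\ref{lem:orthogonal} we may assume that $\sum_v\langle\beta,z_v\rangle_v=0$ for all $\beta\in B$.

Let $p\notin T$, and let $J$ be the Jacobian of $C$. If the difference of two points of $C(\Q_p)$ lies in $2J(\Q_p)$, then it is linearly equivalent to twice a $\Q_p$-rational divisor. Every element of $\Br(C)[2]$ therefore takes the same value at the two points. Since $p$ is odd, $\#J(\Q_p)/2J(\Q_p)\le4^g$. So there is a nonempty set $W_p\subset C(\Q_p)$ of at most $4^g$ points on which each $\beta\in B$ takes all its values.

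Now put $P_v=z_v$ for $v\in T$, and for $p\notin T$ choose $P_p\in W_p$ uniformly and independently at random. Only finitely many of these choices affect the pairing with $B$. The probability that $(P_v)\in C(\A_\Q)^B$ is
\[
	\frac1{\#B}\sum_{\beta\in B}\ \prod_{p\notin T}\ \frac1{\#W_p}\sum_{P\in W_p}(-1)^{\langle\beta,P\rangle_p-\langle\beta,z_p\rangle_p}\,.
\]
If $p\notin\supp(\beta)$, then the factor at $p$ equals $1$, because $z_p$ is a combination of degree $1$ of points of $C(\Q_p)$. If $p\in\supp(\beta)$, then its absolute value is at most $1-2\cdot4^{-g}$. By~\eqref{eq:dichotomy}, each term of the sum over $\beta$ either equals $1$ or has absolute value at most $(1-2\cdot4^{-g})^s\le\exp(-2k)$. The term $\beta=0$ equals $1$. So the sum is at least $1-2^k\exp(-2k)$, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By a theorem of Erd\H{o}s \cite{Erdos}, there is $\eta>0$ with the following property. For all large $m$ there is a graph $\Gamma$ on $m$ vertices that is not $3$-colourable, but in which every subgraph on at most $\eta m$ vertices is $3$-colourable.

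Choose $d=d_\Gamma$ using Theorem~\ref{thm:primes}. Then $d$ has at least $m$ prime factors, and $\log|d|\ll t^3\ll m^6$. Proposition~\ref{prop:graph} gives property (1). Proposition~\ref{prop:few} applies with $k=\lfloor(\eta m/(2\cdot4^g))^{1/2}\rfloor$, and $k\gg(\log|d|)^{1/12}$. This gives property (2). Letting $m$ tend to infinity produces infinitely many $d$.
\end{proof}

\begin{thebibliography}{BPP+23}

\bibitem[AM77]{AM}
L.~Adleman and K.~Manders, \emph{Reducibility, randomness, and intractability}, Proc. 9th ACM Symposium on Theory of Computing (1977), 151--163.

\bibitem[BPP+23]{Many}
J.~Berg, C.~Pagano, B.~Poonen, M.~Stoll, N.~Triantafillou, B.~Viray and I.~Vogt, \emph{Brauer-Manin obstructions requiring arbitrarily many Brauer classes}, arXiv:2309.05931.

\bibitem[BB26]{BB}
M.~Bhargava and A.~Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.

\bibitem[BS09]{BruinStoll}
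N.~Bruin and M.~Stoll, \emph{Two-cover descent on hyperelliptic curves}, Math. Comp. \textbf{78} (2009), 2347--2370.

\bibitem[CS21]{CS}
B.~Creutz and D.~N.~Srivastava, \emph{Brauer-Manin obstructions on hyperelliptic curves}, arXiv:2112.00230.

\bibitem[CV15]{CV}
B.~Creutz and B.~Viray, \emph{Two torsion in the Brauer group of a hyperelliptic curve}, Manuscripta Math. \textbf{147} (2015), 139--167.

\bibitem[CVV18]{CVV}
B.~Creutz, B.~Viray and J.~F.~Voloch, \emph{The $d$-primary Brauer-Manin obstruction for curves}, Res. Number Theory \textbf{4} (2018).

\bibitem[Erd62]{Erdos}
P.~Erd\H{o}s, \emph{On circuits and subgraphs of chromatic graphs}, Mathematika \textbf{9} (1962), 170--175.

\bibitem[FIMR13]{FIMR}
J.~Friedlander, H.~Iwaniec, B.~Mazur and K.~Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem[GJS76]{GJS}
M.~Garey, D.~Johnson and L.~Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. \textbf{1} (1976), 237--267.

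\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[HB94]{HB}
D.~R.~Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, with an appendix by P.~Monsky, Invent. Math. \textbf{118} (1994), 331--370.

\bibitem[KT11]{KT}
A.~Kresch and Yu.~Tschinkel, \emph{Effectivity of Brauer-Manin obstructions on surfaces}, Adv. Math. \textbf{226} (2011), 4131--4144.

\bibitem[MA78]{MA}
K.~Manders and L.~Adleman, \emph{NP-complete decision problems for binary quadratics}, J. Comput. System Sci. \textbf{16} (1978), 168--184.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[OAI26]{OpenAI}
OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint (2026), github.com/openai/math.

\bibitem[Poo06]{Poonen}
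B.~Poonen, \emph{Heuristics for the Brauer-Manin obstruction for curves}, Experiment. Math. \textbf{15} (2006), 415--420.

\bibitem[Smi17]{Smith}
A.~Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

\bibitem[Sto07]{Stoll}
M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[Vir23]{Viray}
B.~Viray, \emph{Rational points on varieties and the Brauer-Manin obstruction}, arXiv:2303.17796.

\end{thebibliography}

\end{document}
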